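\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\1}{\mathbf 1}
\newcommand{\T}{^{\top}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\title{Uniqueness and Jumps in Saturated Networks\\ of Arbitrary Spectral Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equilibria of networks whose nodes respond linearly to their neighbors, between a lower bound $0$ and upper bounds $w_i$. Massai, Como, and Fagnani characterized uniqueness, and proved that it is generic, when the interaction matrix is non-negative with spectral radius $\rho\le1$. We remove the restriction on $\rho$. We first determine the set of exogenous flows with multiple equilibria. We then prove that, if the flows are independent with densities bounded by $\beta_i$, the equilibrium is unique with probability at least $\prod_i(1-\theta_i)^+$, where $\theta_i=(\rho-1)^+w_i\beta_i$, and the expected number of equilibria is at most $\prod_i(1+2\theta_i)$. The first bound is attained for all values of the parameters, and the second whenever all $\theta_i\le1$. Both hold for all bounded monotone non-expansive responses. The second extends to every real matrix; the first extends to symmetric matrices but not to all real ones. Finally, we locate the jumps of the extremal equilibria and compute the worst-case effect of every shock. The results apply to financial networks with bankruptcy costs and to network games with strong interactions.
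\end{abstract}

\section{Introduction}

Models of interbank payments and of peer effects share a common form: each unit reacts to its neighbors, but only within a bounded range. Under weak feedback such a model predicts one outcome. Under strong feedback it may sustain several, and a small shock may move the system between distant states. This paper asks when and how often this happens, with no bound on the strength of the feedback.

We consider the equation
\begin{equation}\label{eq:model}
x=\sigma(P\T x+c)\,,\qquad \sigma(y)=(\sigma_1(y_1),\dots,\sigma_n(y_n))\,.
\end{equation}
Here $P$ is a real $n\times n$ matrix, $c\in\R^n$ is the \emph{exogenous flow}, and each \emph{response} $\sigma_i:\R\to[0,w_i]$, with $w_i>0$, is non-decreasing and $1$-Lipschitz. The network $(P,\sigma)$ is \emph{saturated} if $\sigma=S_0^w$, that is, $\sigma_i(t)=\min\{\max\{t,0\},w_i\}$. The set $\mc X(c)$ of solutions, or \emph{equilibria}, is nonempty by Brouwer's theorem. We write
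$$\mc U=\{c:\,|\mc X(c)|=1\}\,,\qquad \mc M=\R^n\setminus\mc U\,.$$

In finance, \eqref{eq:model} goes back to Eisenberg and Noe \cite{EN}, and generic uniqueness appears in \cite{AOT}. The closest work to ours is that of Massai, Como, and Fagnani \cite{MCF}, on saturated networks with $P\ge0$ and spectral radius $\rho(P)\le1$. They characterize uniqueness and parametrize the equilibria \cite[Theorem 2]{MCF}. They also show that $\mc M$ is a null set, covered by finitely many graphs of continuous functions, across which the equilibrium jumps \cite[Theorem 3]{MCF}. By a one-node example they show that this picture breaks down for $\rho(P)>1$. A related parametrization for complementarity problems is in \cite{CX}. Yeh \cite{Yeh} extended almost sure uniqueness to bounded non-expansive responses, still with spectral radius at most $1$. Recent work treats limits of large sparse networks with sub-stochastic weights \cite{AW} and the computation of minimal clearing states \cite{BHH}.

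In network games, uniqueness for every $c$ follows from eigenvalue or principal minor conditions \cite{BKD,PO}. With strategic complements of any strength, it holds when $c$ is positive \cite{BBD}. We know of no earlier estimate of the size of $\mc M$ for a general network with $\rho(P)>1$.

We make three contributions.
\begin{enumerate}
\item[(i)] For every saturated network with $P\ge0$, we give a necessary and sufficient condition for uniqueness. It yields a formula for $\mc M$ in terms of $P$ and $w$ (Theorem \ref{th:criterion}).
\item[(ii)] Our main result is a sharp quantitative form of generic uniqueness (Theorem \ref{th:main}). If $P\ge0$ and the $c_i$ are independent with densities bounded by $\beta_i$, then
$$\Pr\big(|\mc X(c)|=1\big)\ge\prod_{i}(1-\theta_i)^+\,,\qquad \mathbb E|\mc X(c)|\le\prod_{i}(1+2\theta_i)\,,$$
where $\theta_i=(\rho(P)-1)^+w_i\beta_i$. The case $\theta=0$ is the generic uniqueness of \cite{MCF,Yeh}. With a suitable replacement for $\rho(P)$, the first bound also holds for symmetric matrices and the second for all real matrices.
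\item[(iii)] For every saturated network with $P\ge0$, we characterize the discontinuities of the minimal equilibrium and cover them by at most $n$ Lipschitz graphs. Every flow in $\mc M$ lies at most $(\rho(P)-1)^+w$ below a discontinuity. We also find the exact worst-case effect of a shock (Theorem \ref{th:jumps}).
\end{enumerate}

The proof of (i) follows the classical index method \cite{Amann,Kellogg}, and (iii) uses a sliding argument in the style of \cite{BN}. For (ii), we count equilibria with the area formula, as in Kac--Rice computations \cite{IF}, although here the matrix is deterministic. The lower bound comes from a volume-expanding map into $\mc U$. This plan is akin to Ta-Shma's proof of the isolation lemma \cite{TaShma} and to the Alexandrov--Bakelman--Pucci method \cite{CC}. Both select a point by minimizing an objective, which a directed network does not have. The main new step is a selection by two nested extremal fixed points (Proposition \ref{pr:select}).

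Section \ref{sec:app} describes the applications and Section \ref{sec:structure} the tools. Sections \ref{sec:geometry}, \ref{sec:prob}, and \ref{sec:jumps} prove (i), (ii), and (iii). Section \ref{sec:end} lists what remains open.

\medskip\noindent\textbf{Notation.} Inequalities between vectors or matrices, including strict ones, hold entry by entry, and $[a,b]=\{x:a\le x\le b\}$. Positive and negative parts are $z^+$ and $z^-$. Restrictions to a set of nodes $\mc A$ are $z_{\mc A}$ and $P_{\mc A\mc A}$. The all-one vector is $\1$, and $\vol$ is Lebesgue measure. The classes $\mathsf P$ and $\mathsf P_0$ consist of the square matrices whose principal minors are all positive and all non-negative, respectively.

\section{Applications}\label{sec:app}

\subsection{Financial networks with bankruptcy costs}\label{sec:finance}
Bank $i$ owes $w_i$ in total, of which a share $\Pi_{ij}$ is due to bank $j$, so that $\Pi$ is sub-stochastic. Given payments $x$ and net outside assets $e$, its resources are $r_i=(\Pi\T x)_i+e_i$. Following Glasserman and Young \cite{GY}, suppose that a default destroys a further amount $\gamma_i(w_i-r_i)$, with $\gamma_i\ge0$. With $\Gamma=\diag(\gamma)$, the clearing vectors are the equilibria of the saturated network with
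$$P=\Pi(I+\Gamma)\,,\qquad c=(I+\Gamma)e-\Gamma w\,.$$
If $\Pi$ is stochastic, then arbitrarily small costs $\gamma>0$ give $\rho(P)>1$.

\subsection{Network games and threshold models}\label{sec:games}
Let $P$ have zero diagonal, and let player $i$ choose $x_i\in[0,w_i]$ to maximize $c_ix_i-x_i^2/2+x_i(P\T x)_i$. The Nash equilibria solve \eqref{eq:model} with $\sigma=S_0^w$. Strategic complements give $P\ge0$. Strategic substitutes on an undirected graph with adjacency matrix $A$ give the symmetric matrix $P=-\delta A$, with $\delta>0$.

Discontinuous responses, such as thresholds, are covered as well. If $\tau_i:\R\to[0,w_i]$ is non-decreasing, the assignment $t+\tau_i(t)\mapsto\tau_i(t)$ extends to a non-decreasing $1$-Lipschitz function $\sigma_i$. Every solution of $x=\tau(W\T x+c)$ then solves \eqref{eq:model} with $P=I+W$.

\section{Structural properties of the equilibrium equation}\label{sec:structure}

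\subsection{Inflows, degree, and area}
The \emph{inflow} of an equilibrium $x$ is $y=P\T x+c$. Put
$$\Phi(y)=y-P\T\sigma(y)\,.$$
Taking inflows is a bijection from $\mc X(c)$ onto $\Phi^{-1}(c)$, with inverse $\sigma$. Since $\Phi$ differs from the identity by a bounded map, $\Phi^{-1}(c)$ is compact and $\Phi$ has Brouwer degree $1$ on large balls. So, if all points of $\Phi^{-1}(c)$ are isolated, they are finitely many and their indices add up to $1$. A point at which $\Phi$ is differentiable with invertible Jacobian is isolated, and its index is the sign of the Jacobian determinant.

We use the area formula \cite[Section 3.3]{EG}: if $G:\R^n\to\R^n$ is Lipschitz and $\mc Y$ is measurable, then $u\mapsto|\mc Y\cap G^{-1}(u)|$ is measurable and
\begin{equation}\label{eq:area}
\int_{\mc Y}|\det\nabla G(y)|\,dy=\int_{\R^n}|\mc Y\cap G^{-1}(u)|\,du\,.
\end{equation}
In particular, $|\mc X(c)|$ is a measurable function of $c$. We denote by $\mc N$ the Borel null set on which $\sigma$ is not differentiable.

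\subsection{Principal minors and margins}
The following facts are standard \cite{BP,CPS}.

\begin{proposition}\label{pr:matrix} Let $N$ be a real square matrix and $D\ge0$ a diagonal matrix.
\begin{enumerate}
\item[(i)] If $N\in\mathsf P_0$, then $N+D$, $ND$, and $DN$ are in $\mathsf P_0$, and $N+\varepsilon I\in\mathsf P$ for $\varepsilon>0$. Moreover, $\det N$ and $|\det(N-D)|$ are both at most $\det(N+D)$.
\item[(ii)] If $N\in\mathsf P$ and $z\neq0$, then $z_i(Nz)_i>0$ for some $i$.
\item[(iii)] If the off-diagonal entries of $N$ are non-positive, then $N\in\mathsf P$ if and only if $N^{-1}$ exists and is non-negative. For $A\ge0$, the matrix $I-A$ is in $\mathsf P$ if and only if $\rho(A)<1$, and in $\mathsf P_0$ if and only if $\rho(A)\le1$.
\end{enumerate}
\end{proposition}
The inequalities in (i) come from the expansion $\det(N\pm D)=\sum_{\mc A}\det N_{\mc A\mc A}\prod_{i\notin\mc A}(\pm D_{ii})$.

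\begin{definition}
A vector $h\ge0$ is a \emph{margin} for $P$ if $I+H-P\in\mathsf P_0$, where $H=\diag(h)$. It is \emph{strict} if $I+H-P\in\mathsf P$.
\end{definition}

If $h$ is a margin, then $h+\varepsilon\1$ is a strict one for all $\varepsilon>0$. For $P\ge0$, a vector $h\ge0$ is a margin exactly when $\rho((I+H)^{-1}P)\le1$, so $(\rho(P)-1)^+\1$ is a margin. For symmetric $P$, the condition is that $I+H-P$ be positive semidefinite, so $(\lambda_{\max}(P)-1)^+\1$ is a margin. For any $P$, one may take $(\lambda-1)^+\1$, where $\lambda$ is an upper bound on the real eigenvalues of the principal submatrices of $P$.

\subsection{Comparison of equilibria}
Tarski's theorem \cite{Tarski} states that a non-decreasing map $T:[0,w]\to[0,w]$ has a least and a greatest fixed point. They are, respectively, the least $x$ with $T(x)\le x$ and the greatest $x$ with $T(x)\ge x$, so both are non-decreasing in $T$. For $P\ge0$ this gives minimal and maximal equilibria $\ul x(c)$ and $\ov x(c)$, non-decreasing in $c$. We denote their inflows by $\ul y(c)$ and $\ov y(c)$.

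\begin{lemma}\label{le:compare}
Let $P\ge0$ and let $h$ be a strict margin. If $x\in\mc X(c)$, $x'\in\mc X(c')$, and $c'-c\ge H(x-x')^+$, then $x\le x'$.
\end{lemma}
\begin{proof}
Put $z=(x-x')^+$. If $z_i>0$, then, since $\sigma_i$ is non-decreasing and $1$-Lipschitz,
$$z_i\le(P\T(x-x'))_i+c_i-c_i'\le(P\T z)_i-h_iz_i\,.$$
Hence $z_i((I+H-P\T)z)_i\le0$ for all $i$, and $z=0$ by Proposition \ref{pr:matrix} (ii).
\end{proof}

\section{Geometry of the non-uniqueness set}\label{sec:geometry}

In this section the network is saturated and $P\ge0$. A \emph{core} is an inclusion-minimal nonempty set of nodes $\mc C$ with $\rho(P_{\mc C\mc C})\ge1$. At an inflow $y$, the nodes that react to a small increase, and those that react to a small decrease, form the sets
$$\mc A_+(y)=\{i:\,0\le y_i<w_i\}\,,\qquad\mc A_-(y)=\{i:\,0<y_i\le w_i\}\,.$$

\begin{theorem}\label{th:criterion}
For a saturated network with $P\ge0$, a flow $c$ has multiple equilibria if and only if, at the inflow $y$ of some equilibrium, $\mc A_+(y)$ or $\mc A_-(y)$ contains a core. That is,
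\begin{equation}\label{eq:M}
\mc M=\bigcup_{\mc C\text{ core}}\Phi\big(\{y:\ 0\le y_{\mc C}<w_{\mc C}\ \text{ or }\ 0<y_{\mc C}\le w_{\mc C}\}\big)\,.
\end{equation}
\end{theorem}
\begin{proof}
Let $x\in\mc X(c)$ have inflow $y$, and let $\mc C\subseteq\mc A_+(y)$ be a core. A Perron vector of $P_{\mc C\mc C}\T$, extended by zero, is a nonzero $\pi\ge0$ with $P\T\pi\ge\pi$. For small $t>0$,
$$S_0^w\big(P\T(x+t\pi)+c\big)\ge S_0^w(y+t\pi)=x+t\pi\,.$$
Thus $\ov x(c)\ge x+t\pi$ and $c\in\mc M$. If $\mc C\subseteq\mc A_-(y)$, the same argument gives $\ul x(c)\le x-t\pi$.

Conversely, suppose that for every $y\in\Phi^{-1}(c)$ neither set contains a core. Fix such a $y$ and put $s(z)=S_0^w(y+z)-S_0^w(y)$, so that $\Phi(y+z)-c=z-P\T s(z)$. For small $z$, the vector $s(z)^+$ equals $z^+$ on $\mc A=\mc A_+(y)$ and vanishes elsewhere. Suppose that a small $z$ satisfies $z=tP\T s(z)$ with $t\in[0,1]$. Then $z^+\le P\T s(z)^+$, hence $z^+_{\mc A}\le P_{\mc A\mc A}\T z^+_{\mc A}$. Either $\mc A$ is empty or $\rho(P_{\mc A\mc A})<1$, so iterating gives $s(z)^+=0$. Using $\mc A_-(y)$ we get $s(z)^-=0$ likewise, and therefore $z=0$.

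It follows that $y$ is isolated, and the homotopy in $t$ shows that its index is $1$. The indices add up to $1$, so the equilibrium is unique.
\end{proof}

\begin{remark}
If $\rho(P)\le1$, the cores are the strongly connected components of spectral radius $1$. For irreducible $P$ with $\rho(P)=1$, a shift along the Perron vector turns \eqref{eq:M} into $\mc M=\{(I-P\T)y:\,0<y<w\}$, which is the condition of \cite[Proposition 5]{MCF}. In general, $\Phi$ is piecewise affine, so \eqref{eq:M} is a finite union of polyhedra, not necessarily closed. There may be exponentially many. To test a single flow, one can instead compute the two extremal equilibria, for example by Pang's method \cite{Pang}.
\end{remark}

\section{Probability of uniqueness and number of equilibria}\label{sec:prob}

For a single saturated node with $P=1+h$, there are three equilibria if $-hw<c<0$, and one if $c\notin[-hw,0]$. Our main result compares a general network with $n$ isolated nodes of this kind.

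\begin{theorem}\label{th:main}
Let $(P,\sigma)$ be a network and $h$ a margin for $P$. Let $c_1,\dots,c_n$ be independent, with densities bounded by $\beta_1,\dots,\beta_n$, and put $\theta_i=h_iw_i\beta_i$.
\begin{enumerate}
\item[(i)] If $P$ is non-negative or symmetric, then
\begin{equation}\label{eq:prob}
\Pr\big(|\mc X(c)|=1\big)\ge\prod_{i=1}^n(1-\theta_i)^+\,.
\end{equation}
\item[(ii)] For every real $P$,
\begin{equation}\label{eq:count}
1+2\Pr\big(|\mc X(c)|>1\big)\le\mathbb E|\mc X(c)|\le\prod_{i=1}^n(1+2\theta_i)\,.
\end{equation}
\item[(iii)] For all $h\ge0$ and $w,\beta>0$, the saturated network with $P=I+H$ and suitable uniform flows attains \eqref{eq:prob}. If $\theta\le\1$, it also attains the upper bound in \eqref{eq:count}.
\end{enumerate}
\end{theorem}

\subsection{Two volume inequalities}
Throughout this subsection, $h$ is a strict margin and $g_i:\R\to\R$ are $C^1$ functions with $0<g_i'\le\beta_i$. They will later be the distribution functions of the $c_i$. Put $g(c)=(g_i(c_i))_i$ and $\Theta=\diag(h_i\beta_i)$, so that $\Theta w=\theta$. Consider the Lipschitz maps
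$$G_s(y)=g(\Phi(y))+s\,\Theta\sigma(y)\,,\qquad s=-1,0,1,2\,.$$
Outside $\mc N$, their Jacobians are
$$J_s(y)=F(I-P\T D)+s\,\Theta D\,,\qquad F=\diag\big(g_i'(\Phi_i(y))\big)\,,\quad D=\diag\big(\sigma_i'(y_i)\big)\,,$$
where $0\le D\le I$ and $F^{-1}\Theta\ge H$. The fibers of $G_0$ correspond to the equilibrium sets. We compare $G_0$ first with $G_2$ and then with $G_{-1}$.

\begin{proposition}\label{pr:count}
For every real $P$ and every open set $\mc Q\subseteq g(\R^n)$,
$$\int_{\mc Q}|\mc X(g^{-1}(u))|\,du\le\vol\big(\mc Q+[0,2\theta]\big)\,.$$
\end{proposition}
\begin{proof}
We first show that $G_2$ is injective. Let $G_2(y)=G_2(y')$ and $z=\sigma(y)-\sigma(y')$. If $z\ne0$, there is an $i$ with $z_i((I+H-P\T)z)_i>0$. Exchanging $y$ and $y'$ if needed, assume $z_i>0$. Then $y_i-y_i'\ge z_i$, so
$$\Phi_i(y)-\Phi_i(y')\ge z_i-(P\T z)_i>-h_iz_i\,.$$
Hence $g_i(\Phi_i(y))-g_i(\Phi_i(y'))>-h_i\beta_iz_i$, and the $i$-th entry of $G_2(y)-G_2(y')$ is positive, a contradiction. So $z=0$, which gives $\Phi(y)=\Phi(y')$ and then $y=y'$.

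Next, Proposition \ref{pr:matrix} (i) shows that
$$J_1=F\big[(I-D)+(I+F^{-1}\Theta-P\T)D\big]$$
is in $\mathsf P_0$. Since $J_0=J_1-\Theta D$ and $J_2=J_1+\Theta D$, it also gives $|\det J_0|\le\det J_2$. Let $\mc Y=G_0^{-1}(\mc Q)$. Applying \eqref{eq:area} twice,
$$\int_{\mc Q}|\mc X(g^{-1}(u))|\,du=\int_{\mc Y}|\det J_0|\le\int_{\mc Y}\det J_2=\vol G_2(\mc Y)\,.$$
Finally, $G_2(\mc Y)\subseteq\mc Q+[0,2\theta]$.
\end{proof}

\begin{proposition}\label{pr:select}
If $P$ is non-negative or symmetric, then for every open set $\mc Q\subseteq g(\R^n)$,
$$\vol\big(\mc Q\cap g(\mc U)\big)\ge\vol\{u:\,u+[0,\theta]\subseteq\mc Q\}\,.$$
\end{proposition}
\begin{proof}
Let $\mc B=\{u:\,u+[0,\theta]\subseteq g(\R^n)\}$. This is an open box, and we may assume it is nonempty. For $u\in\mc B$ and $x\in[0,w]$, define the flow
$$\phi_u(x)=g^{-1}(u+\Theta x)\,.$$
It is non-decreasing in $u$ and $x$, and its $i$-th entry depends on $x$ only through $x_i$. Since $g_i'\le\beta_i$,
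\begin{equation}\label{eq:slope}
\phi_{u,i}(t)-\phi_{u,i}(t')\ge h_i(t-t')\,,\qquad 0\le t'\le t\le w_i\,.
\end{equation}
We shall construct a Borel set $\mc Y$, disjoint from $\mc N$, such that
\begin{enumerate}
\item[(a)] $\Phi(\mc Y)\subseteq\mc U$;
\item[(b)] $G_{-1}(\mc Y)$ contains almost every point of $\mc B$;
\item[(c)] $J_{-1}(y)\in\mathsf P_0$ for all $y\in\mc Y$.
\end{enumerate}
Steps 1 and 2 do this for $P\ge0$. The Appendix does it for symmetric $P$.

\smallskip\emph{Step 1: selecting a flow in $\mc U$.} Fix $u\in\mc B$. The map
$$T_u(x)=\ov x(\phi_u(x))$$
is a non-decreasing self-map of $[0,w]$. Let $\xi=\xi(u)$ be its \emph{least} fixed point. We claim that
\begin{equation}\label{eq:unique}
\mc X(\phi_u(\xi))=\{\xi\}\,.
\end{equation}
By construction, $\xi$ is the maximal equilibrium at $\phi_u(\xi)$. Let $x'\le\xi$ be the minimal one, and let $x''=T_u(x')$. Then $x''$ is an equilibrium at $\phi_u(x')$, and $x''\le T_u(\xi)=\xi$. By \eqref{eq:slope},
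$$\phi_u(\xi)-\phi_u(x')\ge H(\xi-x')\ge H(x''-x')^+\,.$$
Lemma \ref{le:compare} gives $x''\le x'$, that is, $T_u(x')\le x'$. By Tarski's theorem, $\xi\le x'$. This proves \eqref{eq:unique}.

\smallskip\emph{Step 2: the Jacobian at the selected points.} Let $\eta(u)=P\T\xi(u)+\phi_u(\xi(u))$ be the selected inflow. Then
$$\sigma(\eta(u))=\xi(u)\,,\qquad\Phi(\eta(u))=\phi_u(\xi(u))\in\mc U\,,\qquad G_{-1}(\eta(u))=u\,.$$
As $T_u$ is non-decreasing in $u$, so are $\xi$ and $\eta$. A real function on an open box that is non-decreasing in each variable is differentiable almost everywhere \cite{ChCr}. Also, $G_{-1}(\mc N)$ is null. So there is a Borel set $\mc B_0\subseteq\mc B$ of full measure, disjoint from $G_{-1}(\mc N)$, at whose points $\eta$ is differentiable. Put
$$\mc Y=\eta(\mc B_0)=\{y:\,G_{-1}(y)\in\mc B_0,\ \eta(G_{-1}(y))=y\}\,.$$
This set is Borel, because $\eta$ is continuous on $\mc B_0$. It avoids $\mc N$ and satisfies (a) and (b). For $u\in\mc B_0$, the chain rule gives $J_{-1}(\eta(u))\nabla\eta(u)=I$, and $\nabla\eta(u)\ge0$ by monotonicity. The off-diagonal entries of $J_{-1}$ are non-positive, so (c) follows from Proposition \ref{pr:matrix} (iii).

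\smallskip\emph{Step 3: comparing volumes.} Let $\mc Q'=\{u:\,u+[0,\theta]\subseteq\mc Q\}$, an open subset of $\mc B$, and let $\mc Y'=\{y\in\mc Y:\,G_{-1}(y)\in\mc Q'\}$. By (a), the map $G_0=G_{-1}+\Theta\sigma$ is injective on $\mc Y'$ and sends it into $\mc Q\cap g(\mc U)$. By (c) and Proposition \ref{pr:matrix} (i), we have $0\le\det J_{-1}\le\det J_0$ on $\mc Y'$. Using (b) and \eqref{eq:area},
\[\vol\mc Q'\le\int_{\mc Y'}\det J_{-1}\le\int_{\mc Y'}\det J_0\le\vol\big(\mc Q\cap g(\mc U)\big)\,.\qedhere\]
\end{proof}

\subsection{Proof and sharpness of the main theorem}
\begin{proof}[Proof of Theorem \ref{th:main}]
The bounds are continuous in $h$, so we may assume that $h$ is strict. We may also assume that the densities are continuous and positive. Indeed, convolution with a Gaussian preserves the bounds $\beta_i$, and the joint density converges in $L^1$ as the variance tends to $0$. Hence $\Pr(c\in\mc U)$ and $\mathbb E\min\{|\mc X(c)|,k\}$ converge, and we can then let $k\to\infty$.

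Let $g_i$ be the distribution function of $c_i$. Then $g(c)$ is uniform on $\mc Q=(0,1)^n$. Proposition \ref{pr:select} gives \eqref{eq:prob}, and Proposition \ref{pr:count} gives the upper bound in \eqref{eq:count}.

By \eqref{eq:area}, $\Phi$ maps $\mc N\cup\{\det\nabla\Phi=0\}$ to a null set. For $c$ outside this set, every point of $\Phi^{-1}(c)$ is isolated with index $\pm1$. So $|\mc X(c)|$ is odd almost surely, which gives the lower bound in \eqref{eq:count}.

For (iii), let $c_i$ be uniform on the interval of length $1/\beta_i$ centered at $-h_iw_i/2$. The nodes decouple. Node $i$ has three equilibria with probability $\min\{\theta_i,1\}$, and almost surely one otherwise.
\end{proof}

The bound \eqref{eq:prob} cannot be improved by excluding self-loops or disconnected networks.

\begin{example}
Take two saturated nodes with $w=\1$, zero diagonal, and $P_{12}=P_{21}=1+\varepsilon$, so that $\varepsilon\1$ is a margin. By \eqref{eq:M}, up to a null set, $\mc M$ is the parallelogram
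$$\frac{|c_1+c_2+\varepsilon|}{\varepsilon}+\frac{|c_1-c_2|}{2+\varepsilon}\le1\,.$$
Fix $\vartheta\in(0,1)$ and let $c_i=\varepsilon(V_i/\vartheta-1/2)$, with $V_i$ independent and uniform on $[-1/2,1/2]$. Then $\theta_i=\vartheta$. As $\varepsilon\downarrow0$, the probability of uniqueness tends to $\Pr(|V_1+V_2|>\vartheta)=(1-\vartheta)^2$.
\end{example}

One might hope that \eqref{eq:prob} holds for every real matrix. It does not.

\begin{example}\label{ex:signed}
Consider the saturated network
$$x_1=S_0^1(2x_1-x_2+c_1)\,,\qquad x_2=S_0^1(x_1+2x_2+c_2)\,.$$
As $2I-P$ is skew-symmetric, $\1$ is a margin. Let $c$ be uniform on $[-1,1]\times[-2,0]$, so that $\theta_i=1/2$. Then $(0,0)$ is an equilibrium if $c_1\le0$, and $(1,1)$ is one if $c_1\ge0$. Also, $(1,0)$ is an equilibrium if $c_2\le-1$, and $(0,1)$ is one if $c_2\ge-1$. The equilibrium is never unique, whereas the product in \eqref{eq:prob} is $1/4$.
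\end{example}

\begin{remark}\label{re:factor}
For general real matrices, Theorem \ref{th:main} still determines the worst-case probability of multiplicity up to a constant. With $s=\sum_i\theta_i$, that worst case lies between $1-e^{-s}$ and $\min\{1,(e^{2s}-1)/2\}$. The ratio of these bounds tends to $1$ as $s\to0$ and never exceeds $(3+\sqrt3)/2<2.4$.
\end{remark}

\begin{remark}
Dependent flows can be treated too. Let $h$ be strict and let $c$ have a continuous joint density $f$. Apply Propositions \ref{pr:count} and \ref{pr:select}, with $g$ the identity, to the sets $\{f>t\}$, and integrate over $t>0$. For the respective classes of matrices, this gives
$$\mathbb E|\mc X(c)|\le\int\max_{a\in[0,2Hw]}f(u-a)\,du\,,\qquad\Pr(c\in\mc U)\ge\int\min_{a\in[0,Hw]}f(u+a)\,du\,.$$
\end{remark}

The case $h=0$ marks the exact limit of generic uniqueness. It is closely related to the known connectedness of bounded solution sets of $\mathsf P_0$ problems \cite[Section 3.6]{FP}.

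\begin{corollary}
For a saturated network with real $P$, the set $\mc M$ is null if $I-P\in\mathsf P_0$, and has nonempty interior otherwise. In particular, for $P\ge0$ it is null if and only if $\rho(P)\le1$.
\end{corollary}
\begin{proof}
In the first case, apply \eqref{eq:count} with $h=0$ and Gaussian flows. Otherwise, choose $\mc A$ with $\det(I-P_{\mc A\mc A})<0$. On the open set where $0<y_{\mc A}<w_{\mc A}$ and all other entries are negative, $\Phi$ is affine with this determinant. Each of these points has index $-1$, so it is not alone in its fiber. Their images form an open subset of $\mc M$.
\end{proof}

\subsection{Consequences for the applications}
In Section \ref{sec:finance}, the cost vector $\gamma$ is a margin, since $(I+\Gamma)^{-1}P$ is similar to $\Pi$. If the outside assets $e_i$ are independent with densities bounded by $b_i$, then, whatever the liability network,
$$\Pr(\text{the clearing vector is unique})\ge\prod_i\Big(1-\frac{\gamma_i}{1+\gamma_i}\,w_ib_i\Big)^+.$$
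For the game of strategic substitutes in Section \ref{sec:games}, \eqref{eq:prob} holds with $h_i=(\delta|\lambda_{\min}(A)|-1)^+$. This reaches past the uniqueness condition $\delta|\lambda_{\min}(A)|<1$ of \cite{BKD}. For the threshold model with $W\ge0$, solutions exist by Tarski's theorem, and \eqref{eq:prob} holds with $h_i=\rho(W)$.

\section{Jumps of the extremal equilibria}\label{sec:jumps}

We return to saturated networks with $P\ge0$. Let $\mc J$ be the set of flows at which $\ul x$ is discontinuous. The results on $\mc J$ transfer to $\ov x$ through the identity $\ov x(c)=w-\ul x(w-P\T w-c)$.

Call a sequence of cores \emph{admissible} if each contains a node that belongs to none of the later ones. Let $m\le n$ be the largest length of such a sequence. If $\rho(P)\le1$, the cores are disjoint and $m$ is their number.

\begin{theorem}\label{th:jumps}
Consider a saturated network with $P\ge0$, and put $\kappa=(\rho(P)-1)^+$. Then:
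\begin{enumerate}
\item[(i)] $c\in\mc J$ if and only if $\mc A_+(\ul y(c))$ contains a core;
\item[(ii)] $\mc J$ is covered by $m$ graphs of Lipschitz functions defined on the hyperplane $w^\perp$;
\item[(iii)] $\mc J\subseteq\mc M\subseteq\{c-tw:\,c\in\mc J,\ 0\le t\le\kappa\}$;
\item[(iv)] $\ov x(c+d)-\ul x(c)\le\ov x(d)$ for all flows $c$ and shocks $d$, with equality at $c=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Write $x=\ul x(c)$, $y=\ul y(c)$, and $\mc A=\mc A_+(y)$. Suppose that $\mc A$ contains no core. Let $q_{\mc A}=(I-P_{\mc A\mc A}\T)^{-1}w_{\mc A}\ge0$, and let $q=0$ elsewhere. Nodes outside $\mc A$ have $y_i<0$ or $y_i\ge w_i$, so $x+tq\in\mc X(c+tw)$ for small $t>0$. For each such $t$, monotonicity gives $\ul x(c')\le x+tq$ for all $c'$ close enough to $c$. On the other hand, every limit point of $\ul x(c')$ as $c'\to c$ lies in $\mc X(c)$, so it is at least $x$. Thus $c\notin\mc J$.

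Now let $\mc C\subseteq\mc A$ be a core. We claim that
\begin{equation}\label{eq:saturate}
\text{for every $t>0$, some $i\in\mc C$ has $\ul x_i(c+tw)=w_i$.}
\end{equation}
Otherwise, the inflows on $\mc C$ lie in $[0,w_i)$ at both flows. Then $z=\ul x(c+tw)-x\ge0$ satisfies $z_{\mc C}\ge P_{\mc C\mc C}\T z_{\mc C}+tw_{\mc C}$. Multiplying by a right Perron vector $p$ of $P_{\mc C\mc C}$ gives $p\T z_{\mc C}\ge p\T z_{\mc C}+t\,p\T w_{\mc C}$, which is impossible. Since $x_{\mc C}<w_{\mc C}$, \eqref{eq:saturate} shows that $c\in\mc J$.

(ii) Let $\mu(c)$ be the largest length of an admissible sequence of cores contained in $\{i:\,\ul x_i(c)<w_i\}$. This function is non-increasing. Along a line $c+tw$, it equals $m$ for very negative $t$ and $0$ for very large $t$. Therefore
$$\psi_k(c)=\sup\{t:\,\mu(c+tw)\ge k\}\,,\qquad k=1,\dots,m\,,$$
is finite and non-increasing, and $\psi_k(c+tw)=\psi_k(c)-t$. These properties make $\psi_k$ $1$-Lipschitz for the norm $\max_i|c_i|/w_i$. Its zero set is the graph $\{a+\psi_k(a)w:\,a\in w^\perp\}$.

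Let $c\in\mc J$, with a core $\mc C$ as in (i). By \eqref{eq:saturate}, for $t>0$ we can put $\mc C$ in front of any sequence counted by $\mu(c+tw)$ and obtain one counted by $\mu(c)$. So $\mu(c+tw)<\mu(c)$ for all $t>0$, and $\psi_k(c)=0$ for $k=\mu(c)$.

(iii) The first inclusion follows from (i) and Theorem \ref{th:criterion}. For the second, suppose that $c+tw\notin\mc J$ for all $t\in[0,\kappa]$, and let
$$t^*=\inf\{t\ge0:\,\ul x(c+tw)\ge\ov x(c)\}\,.$$
For $t>\kappa$ the vector $t\1$ is a strict margin, so Lemma \ref{le:compare} gives $\ov x(c)\le\ul x(c+tw)$. Hence $t^*\le\kappa$, and by continuity $\ul x(c+t^*w)\ge\ov x(c)$. If $t^*>0$, then $\ul y(c+t^*w)\ge\ov y(c)+t^*w>\ov y(c)$. By continuity, $\ul y(c+tw)>\ov y(c)$ for some $t\in(0,t^*)$. Applying $S_0^w$ contradicts the definition of $t^*$. So $t^*=0$ and $c\in\mc U$.

(iv) Put $z=(\ov x(c+d)-\ul x(c))^+$. Since $(S_0^w(a)-S_0^w(b))^+\le S_0^w(a-b)$ and $P\ge0$, we have $z\le S_0^w(P\T z+d)$. Tarski's theorem gives $z\le\ov x(d)$. Equality holds at $c=0$ because $\ul x(0)=0$.
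\end{proof}

For $\rho(P)\le1$, part (iii) gives $\mc M=\mc J$, and (ii) recovers \cite[Theorem 3 (i)]{MCF} with globally defined Lipschitz graphs. In general, the points of $\mc M$ on a line $c+tw$ lie in at most $m$ intervals of length $\kappa$ in the parameter $t$. Both numbers are attained by $P=(1+\kappa)I$. Part (iv) with $d=0$ shows that every entry of the gap $\ov x(c)-\ul x(c)$ is largest at $c=0$. For the $\ell_p$ norms of the gap and a class of networks with $\rho(P)\le1$, this was shown in \cite[Corollary 2]{MCF}.

\section{Conclusion}\label{sec:end}
Generic uniqueness fails as soon as the spectral radius exceeds $1$, but the probability of multiplicity grows at a controlled rate. Among non-negative or symmetric networks with a given margin, isolated self-reinforcing nodes are the worst case. For non-negative saturated networks, the uniqueness criterion and the description of the jumps extend to every spectral radius.

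Three questions remain. For matrices that are neither non-negative nor symmetric, \eqref{eq:prob} can fail, and we have found the worst-case probability of multiplicity only within the factor in Remark \ref{re:factor}. We have not found the best bound on $\mathbb E|\mc X(c)|$ when some $\theta_i>1$. Finally, we give no parametrization of all equilibria for $\rho(P)>1$, where there can be $3^n$ isolated ones.

\appendix
\section*{Appendix. Proof of Proposition \ref{pr:select} for symmetric matrices}

We construct a set $\mc Y$ with properties (a)--(c). Since $P$ is symmetric and $h$ is strict, $I+H-P$ is positive definite. For $u\in\mc B$, define
$$E_u(y)=\sum_i\int_0^{y_i}s\,\sigma_i'(s)\,ds-\frac12\sigma(y)\T P\sigma(y)-\sum_i\int_0^{\sigma_i(y_i)}\phi_{u,i}(t)\,dt$$
and $R_u(y)=\Phi(y)-\phi_u(\sigma(y))$. Differentiating along a segment gives
\begin{equation}\label{eq:variation}
E_u(y+tq)-E_u(y)=\sum_i\int_0^tR_{u,i}(y+sq)\,\frac{d}{ds}\sigma_i(y_i+sq_i)\,ds\,.
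\end{equation}
As $R_u(y)-y$ is bounded, there is an $r$ such that $R_{u,i}(y)$ has the sign of $y_i$ whenever $|y_i|\ge r$. By \eqref{eq:variation}, projecting a coordinate onto $[-r,r]$ does not increase $E_u$. Hence $E_u$ attains its minimum over $\R^n$.

Let $y^\circ$ be any minimizer and put $\xi=\sigma(y^\circ)$. Let $x\in\mc X(\phi_u(\xi))$ have inflow $y=Px+\phi_u(\xi)$, and put $z=\xi-x$. Then
$$E_u(y^\circ)-E_u(y)=\sum_i\int_{y_i}^{y_i^\circ}(s-y_i)\sigma_i'(s)\,ds+\sum_i\int_{x_i}^{\xi_i}\big(\phi_{u,i}(\xi_i)-\phi_{u,i}(t)\big)\,dt-\frac12z\T Pz\,.$$
Replacing $s-y_i$ by $\sigma_i(s)-x_i$ shows that the $i$-th integral in the first sum is at least $z_i^2/2$. By \eqref{eq:slope}, the $i$-th integral in the second sum is at least $h_iz_i^2/2$. Both estimates hold for either order of the endpoints. Thus
$$0\ge E_u(y^\circ)-E_u(y)\ge\tfrac12z\T(I+H-P)z\ge0\,.$$
So $z=0$, which proves \eqref{eq:unique} for this $\xi$. Moreover, $y$ is also a minimizer, and $G_{-1}(y)=u$.

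Let $\mc Y_1$ be the set of all $y$ such that $u=G_{-1}(y)$ lies in $\mc B$ and $y$ minimizes $E_u$. By continuity of $E_u(y)$ in $(u,y)$, it is relatively closed in an open set, hence Borel. For $y\in\mc Y_1$ we have $\Phi(y)=\phi_u(\sigma(y))$. The previous paragraph therefore gives $\Phi(\mc Y_1)\subseteq\mc U$ and $G_{-1}(\mc Y_1)=\mc B$. Since $G_{-1}(\mc N)$ is null, $\mc Y=\mc Y_1\setminus\mc N$ satisfies (a) and (b).

To prove (c), fix $y\in\mc Y$ and put $u=G_{-1}(y)$ and $K=P+F^{-1}\Theta$. Then $R_u(y)=0$ and $\nabla R_u(y)=I-KD=F^{-1}J_{-1}(y)$. Integration by parts gives
$$\int_0^ts\,\frac{d}{ds}\sigma_i(y_i+sq_i)\,ds=\frac{t^2}2D_{ii}q_i+o(t^2)\,.$$
The derivative in the integrand is bounded by $|q_i|$, so \eqref{eq:variation} yields
$$0\le E_u(y+tq)-E_u(y)=\frac{t^2}2\,q\T(D-DKD)q+o(t^2)$$
for every $q$. Hence $D-DKD$ is positive semidefinite. So is $I-D^{1/2}KD^{1/2}$: on the coordinates with $D_{ii}>0$ the two matrices are congruent, and on the others the latter has an identity block. Finally, $I-D^{1/2}KD^{1/2}$ has the same principal minors as $I-KD$. Therefore $J_{-1}(y)=F(I-KD)\in\mathsf P_0$. \qed

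\end{document}
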